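# Exponential hedging in diffusion markets: a specific relative entropy with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** An investor with exponential utility rebalances at intervals of length $h$ and has risk aversion $1/h$. We compute the limit, as $h\to0$, of the indifference price of a path-dependent claim in a multidimensional elliptic diffusion market, which may be incomplete. The limit is a control problem over martingales with jumps. Its penalty is the specific relative entropy of the continuous part plus half the squared Riemannian length of each jump. When all coordinates are traded, this penalty is the $\Gamma$-limit of the rescaled discrete relative entropies. For vanilla claims we construct asymptotically optimal delta hedges. The results disprove the Black–Scholes conjecture of Cohen and Dolinsky and answer their question on path-dependent claims in the negative.

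## 1. Introduction

### 1.1 Previous results

Put $G(A)=\frac12(\operatorname{tr}A-d-\log\det A)$.

Cohen and Dolinsky [CD] studied Lipschitz path-dependent claims in the one-dimensional Bachelier model. They showed that the price converges to a supremum over continuous martingales, with variance $\Sigma_t$ penalized by $\int G(\Sigma_t/\sigma^2)\,dt$. Their investor can also buy, at every step, an option on the cubed absolute price increment. They left two problems open [CD, §2].

* **(A)** Does the formula remain true without these auxiliary options?
* **(B)** They conjectured the analogous formula for the Black–Scholes model.

Dolinsky and Zhang [DZ1] answered (A) positively for a class of vanilla claims in the multidimensional Bachelier model, and constructed asymptotically optimal hedges. In [DZ2] they treated path-dependent claims in trinomial models, where bounded increments give tightness and the penalty is different.

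The penalty comes from Gantert's specific relative entropy [Ga]. For continuous martingales relative to Wiener measure, the integral of $G$ is a lower bound for the rescaled discrete entropies [Ga, Fö, BB]. Equality holds for regular diffusions [BU], and the bound is the convex lower semicontinuous envelope of the specific entropy [BB]. Benamou et al. [BCHLV] proved convergence of discrete entropy minimization under volatility bounds and an extra moment constraint. They note that entropy alone does not exclude jumps in the limit. Poisson approximations of continuous martingales are studied in [BDRZ]. In all these works the limiting martingales are continuous.

### 1.2 The model

Fix $1\le m\le d$ and $J\subset\{1,\dots,m\}$, and let $\mathcal O=\{x\in\mathbb R^d:x_i>0\text{ for }i\in J\}$. The coordinates $\hat x=(x_1,\dots,x_m)$ are traded prices, and the others are non-traded factors. Let $L:\mathcal O\to\mathbb R^d$ replace each coordinate in $J$ by its logarithm.

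The market state $\bar X$ starts at $x_0$, and $L\bar X$ solves
$$d\xi_t=b(\xi_t)\,dt+\sigma(\xi_t)\,dW_t .$$
We assume that **$b,\sigma$ are bounded and Lipschitz, and $\alpha=\sigma\sigma^\top$ is uniformly elliptic.** This covers the multidimensional Bachelier and Black–Scholes models, and local and stochastic volatility models with such coefficients.

The diffusion matrix of $\bar X$ is $a(x)=D(x)\alpha(Lx)D(x)$, where $D(x)$ is diagonal with entries $x_i$ for $i\in J$ and $1$ otherwise. Let $\rho$ be the distance of the Riemannian metric $a^{-1}$, and put
$$c(x,y)=\tfrac12\rho(x,y)^2 .$$
In the Black–Scholes model, $c(x,y)=\log^2(y/x)/(2\sigma^2)$.

Let $h=T/n$. For a path $x$, write $x^{(n)}_t=x_{h\lfloor t/h\rfloor}$ and $\|x\|=\sup_{t\le T}|x_t|$. The certainty equivalent of a claim $F$ is
$$\pi_n(F)=h\log\inf_\gamma\mathbb E\exp\Big(\frac1h\Big[F(\bar X^{(n)})-\sum_{k=0}^{n-1}\gamma_k\cdot(S_{(k+1)h}-S_{kh})\Big]\Big),\tag{1.1}$$
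where $S$ is the traded part of $\bar X$ and $\gamma_k$ is $\mathcal F^W_{kh}$-measurable. Risk aversion $\ell/h$ corresponds to $\pi_n(\ell F)/\ell$.

A Borel function $F$ on the Skorokhod space $\mathbb D([0,T];\mathcal O)$ is *admissible* if:

* **(F1)** $|F(x)|\le C\big(1+\sum_{i\le m,\,i\notin J}\|x^i\|\big)$;
* **(F2)** on each set $\{\|\hat x\|\le R\}$, $F$ is uniformly continuous for the distance $\|Lx-Ly\|$;
* **(F3)** $F(x^{(n)})\to F(x)$ for every $x$.

Continuous functions of the terminal values, extrema and time averages of the traded prices satisfy (F2) and (F3). A *vanilla claim* is $F(x)=f(x_T)$ with $f\circ L^{-1}$ bounded and uniformly continuous.

### 1.3 New results

Let $\mathcal M$ be the class of processes $X$, on arbitrary filtered probability spaces, such that $X_0=x_0$, $LX$ is a càdlàg semimartingale, and $\hat X$ is a martingale. Write $d\langle X^c\rangle_t=\Sigma_t\,dt+dC^{\rm s}_t$, with $C^{\rm s}$ singular. Define
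$$\mathfrak h(X)=\mathbb E\Big[\int_0^T G\big(a(X_t)^{-1}\Sigma_t\big)dt+\frac12\int_0^T\operatorname{tr}\big(a(X_t)^{-1}dC_t^{\rm s}\big)+\frac12\sum_{0<t\le T}\rho(X_{t-},X_t)^2\Big]\tag{1.2}$$
and
$$\Pi(F)=\sup\{\mathbb EF(X)-\mathfrak h(X):X\in\mathcal M,\ \mathfrak h(X)<\infty\}.$$

**Theorem 1 (scaling limit).** For every admissible $F$, both $\pi_n(F)$ and the indifference price $\pi_n(F)-\pi_n(0)$ converge to $\Pi(F)$.

Let $P_n$ be the law of $(\bar X_{kh})_{k\le n}$. Let $\mathcal Q_n$ be the set of laws of $(x_0,\dots,x_n)$ with finite relative entropy $H(\cdot|P_n)$ under which $(\hat x_k)$ is a martingale. We identify sequences with step paths.

**Theorem 2 ($\Gamma$-limit).** Let $m=d$. Consider the martingale laws on $\mathbb D([0,T];\mathcal O)$ starting at $x_0$, with weak convergence for the Skorokhod topology. On this space, the functionals equal to $hH(\cdot|P_n)$ on $\mathcal Q_n$ and to $+\infty$ elsewhere $\Gamma$-converge to $\mathfrak h$.

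For a vanilla claim $f$, let $\mathcal U(f)$ be the set of functions $u(t,x)$ on $[0,T]\times\mathcal O$ with the following properties. The function $u$ depends on $x$ only through $\hat x$. It is smooth in $(t,Lx)$ and bounded together with all its derivatives in these variables. Finally, $u(T,\cdot)\ge f$ and, for some $\theta<1$,
$$u(t,y)-u(t,x)-\nabla u(t,x)\cdot(y-x)\le\theta\,c(x,y)\quad\text{for all }t,x,y,\tag{1.3}$$
$$\partial_tu\le\tfrac12\log\det(I-a\nabla^2u).\tag{1.4}$$
Condition (1.3) implies $\nabla^2u\le\theta a^{-1}$, so (1.4) makes sense.

**Theorem 3 (hedging).** For a vanilla claim, $\Pi(f)=\inf_{u\in\mathcal U(f)}u(0,x_0)$. For $u\in\mathcal U(f)$, insert the delta hedge $\gamma_k=\nabla_{\hat x}u((k+1)h,\bar X_{kh})$ in (1.1) in place of the infimum. The resulting values have upper limit at most $u(0,x_0)$.

Inequality (1.4) is the supersolution form of the equation in [DZ1]. The nonlocal constraint (1.3) is new. For constant $a$ it reduces to a bound on the Hessian.

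Let $\Pi^c$ be defined like $\Pi$, using only continuous $X$. After the rescaling by $\ell$, the values proposed in (A) and (B) are at most $\Pi^c$.

**Theorem 4 (the jumps are needed).** Let $m=d$.

1. $\Pi(f)=\Pi^c(f)$ holds for all $T$, $x_0$ and vanilla $f$ if and only if $a$ is constant.
2. Conjecture (B) is false. In the Black–Scholes model, $\Pi(f)>\Pi^c(f)$ for every put. The same holds for a bounded nondecreasing Lipschitz $f$, for suitable $x_0$ and all small $T$.
3. The answer to (A) is negative. In the standard Bachelier model, for every $T$, there is a bounded nonnegative Lipschitz function $F$ of $(x_T,\sup_tx_t)$ with $\Pi(F)>\Pi^c(F)$.

The family of martingales with bounded rescaled entropy need not be tight, so we do not argue by compactness. We instead embed each discrete martingale in continuous time at almost the same cost (§3). Conversely, we sample each continuous-time martingale after adding a small noise (§4).

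## 2. Preliminaries

Constants $C$ may depend on the model, the claim and an upper bound for $T$. We write $\alpha(x)$ for $\alpha(Lx)$. Densities and the differential entropy $\operatorname{Ent}(q)=-\int q\log q$ refer to the coordinates $Lx$ unless stated otherwise. Barycentres and the martingale constraint refer to the original coordinates.

Put $x\oplus z=L^{-1}(Lx+z)$. This is affine in $x$, and the box $B_r(x)=\{x\oplus z:\max_i|z_i|\le r\}$ is convex. Comparing lengths of curves, and using that $\alpha^{-1}$ is bounded, Lipschitz and uniformly elliptic, gives
$$\begin{gathered}C^{-1}|z|^2\le c(x,x\oplus z)\le C|z|^2,\qquad\big|c(x,x\oplus z)-\tfrac12z\cdot\alpha(x)^{-1}z\big|\le C|z|^3,\\ c(x\oplus z,y\oplus z)\le(1+C|z|)\,c(x,y).\end{gathered}\tag{2.1}$$

### 2.1 The penalty

Let $X\in\mathcal M$ and $\xi=LX$, and let $\Theta_t$ be the density of the absolutely continuous part of $\langle\xi^c\rangle$. For $0\le\eta\le1$ put
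$$\mathcal A(X)=\frac12\int_0^T\operatorname{tr}\big(\alpha(X_t)^{-1}d\langle\xi^c\rangle_t\big)+\sum_tc(X_{t-},X_t),$$
$$\mathcal R_\eta(X)=\frac12\int_0^T\Big(d+\log\det\big(\alpha(X_t)^{-1}(\Theta_t+\eta I)\big)\Big)dt,$$
and $\mathfrak h_\eta=\mathbb E[\mathcal A-\mathcal R_\eta]$. By Itô's formula $\mathfrak h_0=\mathfrak h$, and clearly $\mathfrak h_\eta\le\mathfrak h$. The inequality $d+\log\det A\le\varepsilon\operatorname{tr}A+d\log(1/\varepsilon)$ gives
$$\mathcal R_\eta\le\varepsilon\mathcal A+C_\varepsilon T,\qquad \mathbb E\mathcal A\le2\mathfrak h_\eta+C.\tag{2.2}$$
The driftless diffusion $X^\circ$ with matrix $a$ lies in $\mathcal M$ and has $\mathfrak h(X^\circ)=0$. In particular $\Pi(0)=0$.

For constant $z$, (2.1) gives
$$\mathfrak h(X\oplus z)\le\mathfrak h(X)+C|z|\,(T+\mathbb E\mathcal A(X)).\tag{2.3}$$
Now let $N^\eta_t=\sqrt\eta\,W'_t-\frac12\eta t\,\mathbf 1_J$, where $W'$ is a Brownian motion independent of the filtration of $X$. Then $X\oplus N^\eta\in\mathcal M$, and $\langle\xi^c\rangle_t$ increases by $\eta tI$. By (2.1),
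$$\mathcal A(X\oplus N^\eta)\le(1+C\|N^\eta\|)\mathcal A(X)+C\eta,\qquad\mathcal R_0(X\oplus N^\eta)\ge\mathcal R_\eta(X)-C\|N^\eta\|.$$
By independence,
$$\mathfrak h(X\oplus N^\eta)\le\mathfrak h_\eta(X)+C\sqrt\eta\,(1+\mathbb E\mathcal A(X)).\tag{2.4}$$

Doob's inequalities give $\mathbb E\|X^i\|^2\le C(1+\mathbb E\mathcal A)$ for traded $i\notin J$, and $\mathbb P(\|X^i\|>R)\le C/R$ for $i\in J$. For admissible $F$ this has two consequences. First,
$$\mathbb E|F(X)|\le C(1+\mathbb E\mathcal A(X))^{1/2}.\tag{2.5}$$
Second, if $X^j,Y^j\in\mathcal M$ have bounded $\mathbb E\mathcal A$, then
$$\|LX^j-LY^j\|\to0\text{ in probability}\quad\Longrightarrow\quad\mathbb EF(X^j)-\mathbb EF(Y^j)\to0.\tag{2.6}$$

### 2.2 The transition density

Let $p_h$ be the transition density of the market. We need a uniform estimate of Varadhan type.

**Lemma 5.** There are numbers $\varepsilon_h\to0$ such that, for small $h$ and all $x,y$,
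$$\Big|\log p_h(x,y)+\frac{c(x,y)}h+\frac12\log\det(2\pi h\alpha(x))\Big|\le\varepsilon_h\Big(1+\frac{c(x,y)}h\Big).$$

*Proof.* Work in the coordinates $Lx$. Let $\varphi_A$ be the $N(0,A)$ density and $|z|_u^2=z\cdot\alpha(u)^{-1}z$. The parametrix construction [Fr, Ch. 1] gives, for $s\le1$,
$$|s^{d/2}p_s(u,u+\sqrt s z)-\varphi_{\alpha(u)}(z)|\le Cs^{1/4}e^{-|z|^2/C}.\tag{2.7}$$
By (2.1), $\rho(u,u+\sqrt sz)/\sqrt s$ is at most $C|z|$, and it tends to $|z|_u$ uniformly in $u$ and bounded $z$.

Fix $R\ge1$. Below, $h$ is small depending on $R$, while $C$ does not depend on $R$. On the set $\rho(x,y)^2\le R^2h$, the left side in the lemma tends to zero uniformly, by (2.7). Outside this set put
$$N=\lfloor\rho(x,y)^2/(R^2h)\rfloor,\qquad s=h/N,\qquad r=\rho(x,y)/(N\sqrt s)\in[R,2R].$$
Then $Nr^2/2=c(x,y)/h$.

Divide a minimizing geodesic from $x$ to $y$ into $N$ equal pieces. If $u,u'$ lie within $\sqrt s$ of consecutive division points, (2.7) gives $p_s(u,u')\ge s^{-d/2}e^{-r^2/2-Cr}$. The Chapman–Kolmogorov equation yields
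$$p_h(x,y)\ge h^{-d/2}e^{-Nr^2/2-CNr}.$$

For the reverse bound put $k(u,u')=p_s(u,u')e^{r\rho(u,u')/\sqrt s}$. By (2.7), the difference $s^{d/2}k(u,u+\sqrt sz)-\varphi_{\alpha(u)}(z)e^{r|z|_u}$ tends to zero in $L^1(dz)$ and $L^\infty(dz)$, uniformly in $u$ and $r\le2R$. Hence $\int k(u,u')\,du'$ and $s^{d/2}\sup k$ are both at most $e^{r^2/2+Cr}$. Composing $k$ with itself $N$ times and using the triangle inequality gives
$$p_h(x,y)e^{Nr^2}\le s^{-d/2}e^{Nr^2/2+CNr}.$$

Thus $|\log(h^{d/2}p_h)+c/h|\le CNr\le Cc/(Rh)$. The determinant term is bounded and can be absorbed in $CNr$. Since $R$ is arbitrary, the lemma follows. ∎

For a law $q$ and a point $x$, write $c(x,q)=\int c(x,y)\,q(dy)$ and $H_x(q)=H(q|p_h(x,\cdot))$. Apply the Donsker–Varadhan inequality $\int\phi\,dq\le H(q|p)+\log\int e^\phi dp$ with $\phi=(1-\delta)c(x,\cdot)/h$. By Lemma 5,
$$(1-\delta)\,c(x,q)\le hH_x(q)+Ch\log(1/\delta)\qquad(2\varepsilon_h\le\delta\le\tfrac12).\tag{2.8}$$
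Lemma 5 also gives, when $c(x,q)$ and $\operatorname{Ent}(q)$ are finite,
$$\Big|hH_x(q)-\Big[c(x,q)-h\operatorname{Ent}(q)+\frac h2\log\det(2\pi h\alpha(x))\Big]\Big|\le\varepsilon_h\big(h+c(x,q)\big).\tag{2.9}$$
If $Q\in\mathcal Q_n$ has conditional laws $q_k$, then $H(Q|P_n)=\sum_k\mathbb E_QH_{x_{k-1}}(q_k)$. So (2.8) with $\delta=1/2$ gives
$$\mathbb E_Q\sum_kc(x_{k-1},x_k)\le2hH(Q|P_n)+C.\tag{2.10}$$

### 2.3 Duality

The following duality is classical in form. We prove it because lognormal prices have no exponential moments.

**Lemma 6.** For admissible $F$ and small $h$,
$$\pi_n(F)=\sup_{Q\in\mathcal Q_n}\big(\mathbb E_QF-hH(Q|P_n)\big).$$
The supremum may be restricted to compactly supported $Q$.

*Proof.* Set $V_n^R=F$ and
$$V_k^R(x_0,\dots,x_k)=h\log\min_\gamma\int_{B_R(x_k)}\exp\Big(\frac{V^R_{k+1}(x_0,\dots,x_k,y)-\gamma\cdot(\hat y-\hat x_k)}h\Big)p_h(x_k,dy).$$
Define $V_k$ in the same way, integrating over $\mathcal O$. Backward conditioning gives $\pi_n(F)\ge V_0$. Taking $\gamma=0$ shows that $V_k^+$ grows at most linearly in the $Lx_j$. The Donsker–Varadhan inequality, applied at each step, gives $V_0\ge\mathbb E_QF-hH(Q|P_n)$ for every $Q\in\mathcal Q_n$.

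For finite $R$, the integral $\psi_R(\gamma)$ is smooth, strictly convex and coercive. By induction, $V^R_k$ and the unique minimizer $\gamma^R_k$ are Borel and locally bounded. The first-order condition says that $\hat y$ has mean $\hat x_k$ under the normalized integrand. These kernels define a compactly supported $Q^R\in\mathcal Q_n$ with
$$h\log\frac{dQ^R}{dP_n}=F-V_0^R-\sum_k\gamma_k^R\cdot(\hat x_{k+1}-\hat x_k)\qquad Q^R\text{-a.s.}$$
Hence $V_0^R=\mathbb E_{Q^R}F-hH(Q^R|P_n)$.

Suppose that $V_{k+1}^R\uparrow V_{k+1}$. Then $\psi_R$ increases to the untruncated integral $\psi$. The sets $\{\psi_R\le\sup_{R'}\min\psi_{R'}\}$ are nonempty, compact and decreasing in $R$. Therefore $\psi$ attains its minimum and $V_k^R\uparrow V_k$. By strict convexity the minimizer is unique. It equals $\lim_R\gamma^R_k$, so it is Borel. Using these minimizers as a strategy gives $\pi_n(F)=V_0=\lim_RV_0^R$. ∎

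## 3. From discrete to continuous time

We use the Bass martingale of [BBHK], together with the Jacobian argument familiar from transport proofs of Talagrand's inequality. The next lemma takes place in Euclidean space, with Euclidean entropy.

**Lemma 7.** Let $\mu$ be a compactly supported law on $\mathbb R^d$ with finite entropy. There is a continuous martingale $(M_t)_{t\le h}$, starting at the barycentre of $\mu$, with $M_h\sim\mu$, $d\langle M\rangle_t=\Sigma_tdt$ and
$$\mathbb E\int_0^h\tfrac12(d+\log\det\Sigma_t)\,dt\ge h\Big(\operatorname{Ent}(\mu)-\frac d2\log(2\pi h)\Big).$$
Its law depends measurably on $\mu$.

*Proof.* Let $\nabla\psi$, with $\psi$ convex, be the Brenier map from $N(0,hI)$ to $\mu$. The Monge–Ampère equation $\varphi_{hI}=\mu(\nabla\psi)\det\nabla^2\psi$ holds almost everywhere, where $\nabla^2\psi$ is the absolutely continuous part of the Hessian [Vi, Thm 4.8]. Thus
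$$\mathbb E\log\det\nabla^2\psi(W_h)=\operatorname{Ent}(\mu)-\tfrac d2\log(2\pi eh).$$
Put $M_t=\mathbb E[\nabla\psi(W_h)|\mathcal F_t]$. The singular part of the Hessian is positive semidefinite, so
$$\Sigma_t^{1/2}=\nabla^2(\psi*\varphi_{(h-t)I})(W_t)\ge\mathbb E[\nabla^2\psi(W_h)|\mathcal F_t].$$
The inequality follows because $\log\det$ is increasing and concave. Finally, the Brenier map depends continuously in $L^2$ on $\mu$, for the quadratic Wasserstein distance. By Doob's inequality, the law of $M$ is then continuous in $\mu$. ∎

**Proposition 8.** Let $h$ be small and $\delta=\max(2\varepsilon_h,h^{1/4})$. Let $Q\in\mathcal Q_n$ satisfy $hH(Q|P_n)\le K$. On some probability space there are a step process $X$ with law $Q$ and a process $Y\in\mathcal M$ such that
$$\mathbb E\|LY-LX\|\le C\delta,\qquad\mathfrak h(Y)\le hH(Q|P_n)+C_K\delta.$$

*Proof.* **Construction.** We build a process $Z$ and a sequence $(x_k)$ together. Put $Z=x_0$ on $[0,h)$. Suppose that $x_0,\dots,x_{k-1}$ have been generated and that $Z_{kh-}=x_{k-1}=:x$. Let $q$ be the conditional law of $x_k$ under $Q$, and let $B=B_\delta(x)$. Write
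$$q=(1-\theta)\mu+\theta\nu,\qquad\mu=q(\cdot|B),\quad\nu=q(\cdot|B^c).$$
For $k<n$, proceed as follows at time $kh$, using fresh randomness.

* With probability $\theta$, jump to a point with law $\nu$ and stay there for time $h$.
* With probability $1-\theta$, jump to the barycentre $\bar x$ of $\mu$. Then follow the martingale $M$ of Lemma 7 for $\mu$, constructed in the original coordinates.

Set $x_k=Z_{(k+1)h-}$. For $k=n$, jump at time $T$ to a point $x_n$ with law $q$.

The sequence $(x_k)$ has law $Q$. Let $X$ be its step path. The traded part of each jump of $Z$ has conditional mean zero, so $Z\in\mathcal M$ in its own augmented filtration. The martingale $M$ stays in the convex set $B$, so $\|LZ-LX\|\le C\delta$.

**Cost of one step.** Take $\eta=\delta^2$. We estimate the conditional expected contribution of $[kh,(k+1)h)$ to $\mathcal A-\mathcal R_\eta$.

Consider the second alternative first, and write $|v|_x^2=v\cdot a(x)^{-1}v$. On $B$, the matrices $a(y)$ and $a(x)$ agree up to a factor $1+O(\delta)$, as do $c(x,y)$ and $\frac12|y-x|_x^2$. The contribution to $\mathcal A$ is therefore at most
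$$\frac{1+C\delta}2\Big(|\bar x-x|_x^2+\mathbb E|M_h-\bar x|_x^2\Big)=\frac{1+C\delta}2\int|y-x|_x^2\,d\mu\le(1+C\delta)\,c(x,\mu).$$
The entropies of $\mu$ in the original and the logarithmic coordinates differ by $\log\det D(x)+O(\delta)$. By Lemma 7, the contribution to $\mathcal R_\eta$ is thus at least
$$h\Big(\operatorname{Ent}(\mu)-\tfrac12\log\det(2\pi h\alpha(x))-C\delta\Big).$$
By (2.9), the second alternative costs at most $hH_x(\mu)+C\delta(h+c(x,\mu))$.

The first alternative costs at most $c(x,\nu)+Ch\log(1/\delta)$. By (2.8), this is at most $hH_x(\nu)+\delta c(x,\nu)+Ch\log(1/\delta)$.

Since $\mu$ and $\nu$ live on disjoint sets,
$$(1-\theta)H_x(\mu)+\theta H_x(\nu)=H_x(q)+\beta(\theta),$$
where $\beta$ is the binary entropy. We have
$$\beta(\theta)\le\theta\log(1/\delta)+\delta,\qquad\theta\le C\delta^{-2}c(x,q),\qquad h\delta^{-2}\log(1/\delta)\le\delta.$$
Averaging the two alternatives, the step costs at most
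$$hH_x(q)+C\delta\big(h+c(x,q)\big).$$

**Summation.** The interval $[0,h)$ costs at most $Ch\log(1/\delta)\le C\delta$. By (2.8), the last jump costs at most $hH_x(q)+\delta c(x,q)+C\delta$. Summing and using (2.10) gives $\mathfrak h_\eta(Z)\le hH(Q|P_n)+C_K\delta$. Take $Y=Z\oplus N^\eta$ and apply (2.2) and (2.4). ∎

## 4. From continuous to discrete time

Call $Y\in\mathcal M$ *regular* if $Y=X\oplus N^\eta$, where $\eta>0$, $X\in\mathcal M$, and $LX$ is the sum of a square-integrable martingale and a process with square-integrable total variation.

**Lemma 9.** If $X\in\mathcal M$ and $\mathfrak h(X)<\infty$, there are regular $Y^j$ such that $\|LY^j-LX\|\to0$ in probability and $\limsup_j\mathfrak h(Y^j)\le\mathfrak h(X)$.

*Proof.* By (2.1) and (2.2), $LX$ has integrable quadratic variation. It is therefore a special semimartingale with locally square-integrable martingale part [JS, II.2.28]. Its predictable part has locally bounded variation. So there are stopping times $\tau$, with $\mathbb P(\tau<T)$ arbitrarily small, for which $X^\tau\oplus N^\eta$ is regular.

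All terms in (1.2) are nonnegative. Hence
$$\mathfrak h_\eta(X^\tau)\le\mathfrak h(X)+C(1+|\log\eta|)\,\mathbb P(\tau<T).$$
Choose first $\eta$ and then $\tau$, and apply (2.4). ∎

In the rest of this section, $k=\lfloor t/h\rfloor$ and $\Delta_kU=U_{(k+1)h}-U_{kh}$.

**Lemma 10.** Let $\xi=M+A$, with $M$ a square-integrable martingale and $A$ of finite variation. Let $\Theta_t$ be the density of the absolutely continuous part of $\langle\xi^c\rangle$. Let $\lambda^h_t$ be the conditional law of $\Delta_k\xi/\sqrt h$ given $\mathcal F_{kh}$. Every sequence $h\to0$ has a subsequence along which $\lambda_t^h\to N(0,\Theta_t)$ weakly, $dt\otimes\mathbb P$-almost everywhere.

*Proof.* For $U$ of finite variation, $\int_0^T|\Delta_kU|h^{-1/2}dt\le\sqrt h\operatorname{Var}(U)\to0$. For a square-integrable martingale $U$, we have $\mathbb E\int_0^T|\Delta_kU|^2h^{-1}dt=\mathbb E|U_T-U_0|^2$. The purely discontinuous part of $M$ is an $L^2$-limit of martingales of finite variation. Hence $\Delta_k(\xi-M^c)/\sqrt h\to0$ in $dt\otimes\mathbb P$-measure, and we may assume $\xi=M^c$.

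Fix $u\in\mathbb R^d$ and put $v_k=\Delta_k\langle u\cdot\xi\rangle/h$, with $v_{-1}=0$. By Lebesgue's differentiation theorem, both $v_k$ and $v_{k-1}$ tend to $u\cdot\Theta_tu$ almost everywhere. Note that $v_{k-1}$ is $\mathcal F_{kh}$-measurable.

Let $U^K$ be the increment $u\cdot\Delta_k\xi/\sqrt h$, stopped when its bracket reaches $K$. Then $\mathbb E[e^{iU^K+(v_k\wedge K)/2}|\mathcal F_{kh}]=1$, and so
$$\Big|\int e^{iu\cdot z}\lambda^h_t(dz)-e^{-(v_{k-1}\wedge K)/2}\Big|\le\mathbb E\Big[2\cdot\mathbf 1_{\{v_k>K\}}+\big|1-e^{(v_k\wedge K-v_{k-1}\wedge K)/2}\big|\,\Big|\,\mathcal F_{kh}\Big].$$
Integrate, let $h\to0$, and then let $K\to\infty$. For each $u$, the characteristic function of $\lambda^h_t$ converges to $e^{-u\cdot\Theta_tu/2}$ in $L^1(dt\otimes\mathbb P)$. By Fubini's theorem, along a subsequence it converges for almost every $(t,\omega,u)$. Lévy's continuity theorem, which needs convergence only for almost every $u$, finishes the proof. ∎

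**Proposition 11.** If $Y$ is regular and $Q_n$ is the law of $(Y_{kh})_{k\le n}$, then $\limsup_nhH(Q_n|P_n)\le\mathfrak h(Y)$.

*Proof.* Write $\zeta=LY=\xi+N^\eta$. Let $q_k$ be the law of $Y_{(k+1)h}$ given the full joint filtration at time $kh$. The chain rule and convexity of relative entropy give $H(Q_n|P_n)\le\sum_k\mathbb EH_{Y_{kh}}(q_k)$. By (2.9), it suffices to prove
$$\mathbb E\sum_kc(Y_{kh},Y_{(k+1)h})\to\mathbb E\mathcal A(Y),\tag{4.1}$$
$$\liminf_n\ \mathbb E\int_0^T\Big(\operatorname{Ent}(q_k)-\tfrac12\log\det(2\pi h\alpha(Y_{kh}))\Big)dt\ge\mathbb E\mathcal R_0(Y).\tag{4.2}$$

*Proof of (4.1).* Write $c(x,x\oplus z)=\frac12z\cdot\alpha(x)^{-1}z+r(x,z)$, where $r$ is continuous and $|r|\le C|z|^3$. The sums of the quadratic terms converge in probability to $\frac12\int\operatorname{tr}(\alpha(Y_{t-})^{-1}d[\zeta]_t)$ [Pr, Thm II.30].

The sums of the remainders converge to $\sum_tr(Y_{t-},\zeta_t-\zeta_{t-})$. Indeed, convergence is clear for the finitely many intervals containing a jump larger than $\varepsilon$. The other intervals eventually contribute at most $C\varepsilon\sum_k|\Delta_k\zeta|^2$. Thus the sum in (4.1) tends to $\mathcal A(Y)$ in probability.

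Decompose $\zeta=M+A$ as in the definition of regularity. The sum is bounded by $C\sum_k|\Delta_kM|^2+C\operatorname{Var}(A)^2$. The sums $\sum_k|\Delta_kM|^2$ converge in probability to $\operatorname{tr}[M]_T$ and have the same mean as their limit, so they converge in $L^1$. This gives uniform integrability and proves (4.1).

*Proof of (4.2).* By independence and scaling,
$$\operatorname{Ent}(q_k)-\tfrac d2\log h=\operatorname{Ent}\big(\lambda_t^h*N(0,\eta I)\big).$$
Let $U\sim\lambda$ have finite variance and let $V\sim N(0,\eta I)$ be independent of $U$. Then
$$\operatorname{Ent}(\lambda*N(0,\eta I))=\tfrac d2\log(2\pi e\eta)+H\big(\operatorname{Law}(U,U+V)\,\big|\,\operatorname{Law}(U)\otimes\operatorname{Law}(U+V)\big).$$
The right side is bounded below and weakly lower semicontinuous in $\lambda$. Along the subsequences of Lemma 10, the integrand in (4.2) therefore has lower limit at least
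$$\tfrac12\Big(d+\log\det\big(\alpha(Y_t)^{-1}(\Theta_t+\eta I)\big)\Big)$$
almost everywhere. Fatou's lemma gives (4.2). ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $Y$ be regular. By (F1), (F3) and dominated convergence, $\mathbb EF(Y^{(n)})\to\mathbb EF(Y)$. Lemma 6 and Proposition 11 give $\liminf\pi_n(F)\ge\mathbb EF(Y)-\mathfrak h(Y)$. By Lemma 9 and (2.6),
$$\liminf_n\pi_n(F)\ge\Pi(F)\ge\mathbb EF(X^\circ).$$

Conversely, choose $Q_n$ within $1/n$ of the supremum in Lemma 6. The lower bound, (2.5) and (2.10) show that $hH(Q_n|P_n)$ is bounded. Let $Y^n$ be given by Proposition 8. By (2.6),
$$\pi_n(F)\le\mathbb EF(Y^n)-\mathfrak h(Y^n)+o(1)\le\Pi(F)+o(1).$$
In particular $\pi_n(0)\to\Pi(0)=0$, which gives the statement on indifference prices. ∎

**Proof of Theorem 2.** For every càdlàg path, $x^{(n)}\to x$ in the Skorokhod topology. Lemma 9, Proposition 11 and a diagonal argument therefore give recovery sequences. By Proposition 8, the lower $\Gamma$-inequality reduces to lower semicontinuity of $\mathfrak h$, which we now prove.

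Let $X^j\to X$ in law, with all processes in $\mathcal M$ and $\mathfrak h(X^j)$ bounded. By §2.1, the martingales $X^j$ are bounded in $L^1$. By Burkholder's weak-type inequality [Bu], their integrals against elementary predictable processes bounded by $1$ are uniformly bounded in probability. This is the condition P-UT, under which $(X^j,[X^j])\to(X,[X])$ in law [JS, VI.6.26]. By Skorokhod representation, assume that this convergence is almost sure.

In the original coordinates,
$$\mathcal A(X)=\frac12\int\operatorname{tr}\big(a(X_{t-})^{-1}d[X]_t\big)+\sum_t\tilde r(X_{t-},X_t),$$
where $\tilde r(x,y)$ is continuous and is $O(|y-x|^3)$ on compact sets. This expression is invariant under time changes, and after time changes $(X^j,[X^j])$ converges uniformly. The integrals then converge, because the integrands converge uniformly to a uniform limit of step functions and the integrators have bounded mass. The sums converge because jumps smaller than $\varepsilon$ contribute $O(\varepsilon)$. So $\mathcal A(X^j)\to\mathcal A(X)$.

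Next, fix a sample point. Take a partition of $[0,T]$ into intervals $I'$ whose interior endpoints are continuity points of $[X]$. Since $[X^j](I')\ge\int_{I'}\Sigma^j_tdt$, Jensen's inequality gives
$$\limsup_j\int_0^T\log\det\Sigma^j_t\,dt\le\sum_{I'}|I'|\log\det\Big(\frac{[X](I')}{|I'|}+\varepsilon I\Big).$$
As the mesh tends to zero, the step functions $[X](I')/|I'|$ converge almost everywhere to $\Sigma_t$. They are bounded in $L^1(dt)$, so the logarithms on the right are uniformly integrable. Letting the mesh and then $\varepsilon$ tend to zero gives $\limsup_j\mathcal R_0(X^j)\le\mathcal R_0(X)$. Since $\mathcal A-\mathcal R_0\ge0$, Fatou's lemma yields $\mathfrak h(X)\le\liminf_j\mathfrak h(X^j)$. ∎

For $m=d$, it follows that Gantert's inequality
$$\liminf_n hH(\operatorname{Law}X^{(n)}|P_n)\ge\mathfrak h(X)$$
holds for every $X\in\mathcal M$. For regular $X$, the limit exists and equals $\mathfrak h(X)$.

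Entropic calibration to finitely many prices also converges, without any extra moment constraint.

**Corollary 12.** Let $\mathbf F$ be a finite vector of admissible claims. Put
$$e_n(z)=\inf\{hH(Q|P_n):Q\in\mathcal Q_n,\ \mathbb E_Q\mathbf F=z\},\qquad e(z)=\inf\{\mathfrak h(X):X\in\mathcal M,\ \mathbb E\mathbf F(X)=z\}.$$
Then $e_n\to e$ on the interior of $\{e<\infty\}$.

*Proof.* These functions are convex, by mixing. Their conjugates are the finite convex functions $\lambda\mapsto\pi_n(\lambda\cdot\mathbf F)$ and $\lambda\mapsto\Pi(\lambda\cdot\mathbf F)$. By Theorem 1 the conjugates converge pointwise, so they epi-converge. Conjugation preserves epi-convergence, and epi-convergence of convex functions implies convergence on the interior of the limit's domain [RW, Thms 7.17 and 11.34]. ∎

## 6. Proof of Theorem 3

### 6.1 Verification

This step follows the scheme of [DZ1], with (1.3) controlling the tails. Let $u\in\mathcal U(f)$, and let $R_t(x,y)$ be the left side of (1.3). By Taylor's formula,
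$$h^{-1}R_t(x,x\oplus\sqrt hz)\to\tfrac12z\cdot D(x)\nabla^2u(t,x)D(x)z,$$
uniformly in $t$, $x$ and bounded $z$. By (1.3) and Lemma 5, $h^{d/2}e^{R_t/h}p_h\le Ce^{-|z|^2/C}$ for small $h$. A Gaussian integral then gives, uniformly in $t$ and $x$,
$$\log\int e^{R_t(x,y)/h}p_h(x,dy)=-\tfrac12\log\det(I-a\nabla^2u)(t,x)+o(1).$$
Together with (1.4), this implies
$$\mathbb E\Big[\exp\frac{u((k+1)h,\bar X_{(k+1)h})-u(kh,\bar X_{kh})-\gamma_k\cdot(S_{(k+1)h}-S_{kh})}h\,\Big|\,\mathcal F_{kh}\Big]\le e^{o(1)}.$$
Iterate over the $n$ steps and use $f\le u(T,\cdot)$. The value of the hedge is at most $u(0,x_0)+nh\,o(1)$. By Theorem 1, $\Pi(f)\le u(0,x_0)$.

### 6.2 The value function

For $0<\tau\le T+1$, let $v(\tau,x)$ be $\Pi(f)$ with horizon $\tau$ and initial point $x$. Then $|v|\le\sup|f|$. By (2.2), nearly optimal processes satisfy $\mathbb E\mathcal A\le C$. By (2.3), there is a modulus of continuity $\omega$ with
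$$|v(\tau,x\oplus z)-v(\tau,x)|\le\omega(|z|).\tag{6.1}$$

For any process $X$ of class $\mathcal M$ on $[0,s]$ starting at $x$,
$$v(\tau+s,x)\ge\mathbb Ev(\tau,X_s)-\mathfrak h(X).\tag{6.2}$$
To see this, assume $\mathfrak h(X)<\infty$ and partition $\mathcal O$ into countably many cells of small diameter in the coordinates $Lx$. Choose a point $y_j$ in each cell and an independent nearly optimal process $X^j$ starting at $y_j$. If $X_s$ lies in cell $j$, continue with $X^j\oplus(LX_s-Ly_j)$. The traded coordinates remain integrable, by positivity or by the $L^2$ bound of §2.1, so they remain martingales. By (2.3) and (6.1), the loss is arbitrarily small.

Next, speed up a process on $[0,\tau+s]$ so that it runs on $[0,\tau]$, and put $\lambda=\tau/(\tau+s)$. This preserves $\mathcal A$ and replaces $\mathcal R_0$ by a quantity at least $\lambda\mathcal R_0$. So $\mathfrak h$ increases by at most $(1-\lambda)\mathbb E\mathcal A$. Using also $X^\circ$ as a competitor, we obtain, uniformly in $x$ as $s\to0$,
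$$v(\tau,x)-o(1)\le v(\tau+s,x)\le v(\tau,x)+Cs/\tau,\qquad v(s,x)\ge f(x)-o(1).\tag{6.3}$$
In particular, $v$ is continuous.

We will use the following *jump test*. Let $Y$ be an independent, finitely valued random point of $\mathcal O$ with $\mathbb E\hat Y=\hat x$. Follow $X^\circ$ from $x$ on $[0,s)$, and jump at time $s$ to $Y\oplus(LX_s^\circ-Lx)$. This process is of class $\mathcal M$. As $s\to0$, its endpoint tends to $Y$, and both $\mathfrak h$ and $\mathbb E\mathcal A$ tend to $\mathbb Ec(x,Y)$. In particular,
$$\liminf_{s\to0}v(s,x)\ge\mathbb E[f(Y)-c(x,Y)].\tag{6.4}$$

### 6.3 Smooth supersolutions

We mollify, in the spirit of Krylov's method of shaking the coefficients [Kr]. Let $\chi$ be a smooth probability density with compact support in $(0,\delta)\times\{|z|<\delta\}$, and put
$$w(\tau,x)=\iint v(\tau+r,x\oplus z)\,\chi(r,z)\,dr\,dz.$$
This function is smooth in $(\tau,Lx)$ for $\tau\ge0$, with bounded derivatives. By (6.1) and (6.3), as $\delta\to0$,
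$$w(0,\cdot)\ge f-o(1),\qquad w(T,x_0)\le\Pi(f)+o(1).\tag{6.5}$$
Apply (6.2) to $X\oplus z$, use (2.3), and average. With $\kappa=1+C\delta$, this gives
$$w(\tau+s,x)\ge\mathbb Ew(\tau,X_s)-\mathfrak h(X)-(\kappa-1)\big(s+\mathbb E\mathcal A(X)\big).\tag{6.6}$$

The jump test in (6.6) gives $w(\tau,x)\ge\mathbb E[w(\tau,Y)-\kappa c(x,Y)]$. First take a deterministic $Y=y$ with $\hat y=\hat x$. Since $c(x,y)=O(|y-x|^2)$, the function $w$ does not depend on the non-traded coordinates. Then take $Y=y$ with probability $p$, and $Y=x-\frac p{1-p}(y-x)$ otherwise. Dividing by $p$ and letting $p\to0$ gives
$$w(\tau,y)-w(\tau,x)-\nabla w(\tau,x)\cdot(y-x)\le\kappa\,c(x,y).\tag{6.7}$$

Now fix $\Sigma>0$. In (6.6), take the continuous martingale with constant covariance in the coordinates $Lx$ whose covariance at $x$, in the original coordinates, is $\Sigma$. Put
$$A=\tfrac12\operatorname{tr}(a(x)^{-1}\Sigma),\qquad R=\tfrac12\big(d+\log\det(a(x)^{-1}\Sigma)\big).$$
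Itô's formula and the limit $s\to0$ give
$$\partial_\tau w\ge\tfrac12\operatorname{tr}(\Sigma\nabla^2w)-\kappa A+R-C\delta.$$
Since $2R^+\le A+C$, we have
$$(-\kappa^{-1}A+\kappa^{-2}R)-(-A+R)=(1-\kappa^{-1})\big(A-(1+\kappa^{-1})R\big)\ge-C\delta.$$
Hence $\tilde w=\kappa^{-2}w$ satisfies
$$\partial_\tau\tilde w+C\delta\ge\sup_{\Sigma>0}\Big(\tfrac12\operatorname{tr}(\Sigma\nabla^2\tilde w)-G(a^{-1}\Sigma)\Big)=-\tfrac12\log\det(I-a\nabla^2\tilde w).$$
By (6.7), $\tilde w$ also satisfies (1.3) with $\theta=1/\kappa<1$. By (6.5), there are constants $\epsilon_\delta\to0$ such that
$$u(t,x)=\tilde w(T-t,x)+C\delta(T-t)+\epsilon_\delta$$
belongs to $\mathcal U(f)$ and satisfies $u(0,x_0)\le\Pi(f)+o(1)$. ∎

## 7. Proof of Theorem 4

### 7.1 Lognormal coordinates and part 2

Let $i\in J$ and $f(x)=(K-x_i)^+$ with $K>0$. In (1.3), let $y_i\to\infty$ with the other coordinates fixed. Since $c$ grows like $\log^2y_i$, every $u\in\mathcal U(f)$ is nondecreasing in $x_i$. Hence $u(T,\cdot)\ge K$, so $u\in\mathcal U(K)$. Theorem 3 gives $\Pi(f)=K$.

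Suppose that $\Pi^c(f)=K$. Then there are continuous martingales with $\mathfrak h\to0$ and $X^i_T\to0$ in probability. But $\log X^i_T=\log x^i_0+M_T-\frac12\langle M\rangle_T$, where $M$ is a continuous martingale with $\mathbb E\langle M\rangle_T\le C\,\mathbb E\mathcal A\le C$. So $\log X_T^i$ is bounded in $L^1$, a contradiction. Thus $\Pi^c(f)<\Pi(f)$.

The put reflects the fact that this investor cannot short a lognormal asset. The conjecture also fails for nondecreasing claims. In the one-dimensional Black–Scholes model, let
$$f(x)=\sigma^{-2}(\tilde x-\log\tilde x),\qquad\tilde x=(x\vee1)\wedge2.$$
This function is bounded, Lipschitz and nondecreasing, and $f+\sigma^{-2}\log$ is concave. For continuous $X$ of finite cost, Jensen's inequality gives
$$\mathbb Ef(X_T)-f(x_0)\le-\sigma^{-2}\,\mathbb E\log(X_T/x_0)=\mathbb E\mathcal A(X).$$
By (2.2), $\mathbb Ef(X_T)-\mathfrak h(X)\le f(x_0)+\varepsilon\mathbb E\mathcal A+C_\varepsilon T$. Nearly optimal processes have bounded $\mathbb E\mathcal A$. So $\limsup_{T\to0}\Pi^c(f)\le f(x_0)$.

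Now take $x_0=1+p$, and let $Y\in\{1,2\}$ have mean $x_0$. Then
$$\sigma^2\big(\mathbb E[f(Y)-c(x_0,Y)]-f(x_0)\big)=p\big(1-\log2-\tfrac12\log^22\big)+O(p^2).$$
This is positive for small $p$, because $2=e^{\log2}>1+\log2+\frac12\log^22$. By (6.4), $\Pi(f)>\Pi^c(f)$ for all small $T$.

### 7.2 Part 1

**Constant $a$.** In this case $J=\emptyset$ and $c$ is quadratic. Take a nearly optimal, compactly supported $Q_n$ in Lemma 6. Concatenate the martingales of Lemma 7 for its conditional laws. The result is a continuous martingale with the same terminal law as $Q_n$. By Lemma 7, (2.9) and (2.10), its cost is at most $hH(Q_n|P_n)+o(1)$. Hence $\Pi(f)=\lim\pi_n(f)\le\Pi^c(f)$. The reverse inequality is trivial.

**The converse.** Suppose that $\Pi=\Pi^c$ on vanilla claims, for all $T$ and $x_0$. By §7.1, $J=\emptyset$. Put $g=a^{-1}$. Fix $y_0\ne y_1$ and $p\in(0,1)$, and set $e=y_1-y_0$ and $x_0=y_0+pe$. Choose $\phi$ with $\phi''(r)=e\cdot g(y_0+re)e$. We claim that
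$$K_{\rm c}:=(1-p)\phi(0)+p\phi(1)-\phi(p)\ \le\ K_{\rm j}:=(1-p)c(x_0,y_0)+p\,c(x_0,y_1).\tag{7.1}$$

Let $f_N=-N\min(1,\operatorname{dist}(\cdot,\{y_0,y_1\}))$. By (6.4) and the hypothesis, there are horizons $T_N\to0$ and continuous martingales $X^N$ with
$$\mathbb Ef_N(X^N_{T_N})-\mathfrak h(X^N)\ge-K_{\rm j}-1/N.$$
By (2.2), $\limsup_N\mathbb E\mathcal A(X^N)\le K_{\rm j}$. The terminal values are thus bounded in $L^2$, and their distance to $\{y_0,y_1\}$ tends to zero in $L^1$. The distance to the segment $[y_0,y_1]$ is a convex function. By Doob's inequality, $X^N$ stays within any fixed distance $\delta$ of the segment with probability tending to one.

Let $\tau$ be the exit time from this neighbourhood, capped at $T_N$. Write $X^N=y_0+Ue+V$ with $V\perp e$. Then $U_\tau$ is bounded, has mean $p$, and converges in law to a Bernoulli variable with parameter $p$. Also $\mathbb E\operatorname{tr}\langle V\rangle_\tau\le\delta^2$. Before $\tau$, for all $u\in\mathbb R$ and $v\in\mathbb R^d$,
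$$(ue+v)\cdot g(X^N)(ue+v)\ge(1-\varepsilon)(1-C\delta)\,\phi''(U)\,u^2-C_\varepsilon|v|^2.$$
Itô's formula now gives
$$\mathbb E\mathcal A(X^N)\ge(1-\varepsilon)(1-C\delta)\big(\mathbb E\phi(U_\tau)-\phi(p)\big)-C_\varepsilon\delta^2.$$
Let $N\to\infty$, then $\delta\to0$, then $\varepsilon\to0$. This proves (7.1).

Divide (7.1) by $p$ and let $p\to0$. We obtain $c(y_0,y_1)\ge\int_0^1(1-r)\phi''(r)\,dr$. Adding the same inequality with $y_0$ and $y_1$ exchanged gives
$$\rho(y_0,y_1)^2\ge\int_0^1\phi''\ge\Big(\int_0^1\sqrt{\phi''}\Big)^2\ge\rho(y_0,y_1)^2.$$
So every affinely parametrized segment is a minimizing geodesic of constant speed, and
$$\rho(x,y)^2=(y-x)\cdot g(x)(y-x).$$
This is a quadratic polynomial in $y$ and, by symmetry of $\rho$, also in $x$. Hence $g$ is a polynomial, and in particular smooth. The geodesic equation for affine segments shows that all Christoffel symbols vanish. Therefore $g$ is constant.

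### 7.3 Part 3

Take $d=1$, $a=1$ and $x_0=0$. Consider the average of capped up-and-out puts
$$F_R(x)=8\int_1^{9/8}\min\big((K-x_T)^+,R\big)\,\mathbf 1_{\{\sup_tx_t<K\}}\,dK.$$
It is a bounded nonnegative Lipschitz function of $(x_T,\sup_tx_t)$. It takes the same value on the step and the linear interpolation of a sequence, so it belongs to the class studied in [CD].

For a martingale $X$, let $\tau_K=\inf\{t:X_t\ge K\}$. Optional stopping gives
$$\mathbb E\big[(K-X_T)\mathbf 1_{\{\tau_K>T\}}\big]=K+\mathbb E\big[(X_{\tau_K}-K)\mathbf 1_{\{\tau_K\le T\}}\big].\tag{7.2}$$
For continuous $X$ the last term vanishes. Hence $\Pi^c(F_R)\le17/16$ for every $R$.

Now let $X$ be a Brownian motion that makes one independent symmetric jump of size $\pm\frac12$ when it first reaches $1$. Let $p>0$ be the probability that this happens by time $T$. Then $\mathfrak h(X)=p/8$. For $1<K\le9/8$, the last term in (7.2) is at least $\frac p2\cdot\frac38$. By monotone convergence,
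$$\lim_{R\to\infty}\big(\mathbb EF_R(X)-\mathfrak h(X)\big)\ge\frac{17}{16}+\frac{3p}{16}-\frac p8>\frac{17}{16}.$$
Thus $\Pi(F_R)>\Pi^c(F_R)$ for large $R$. ∎

## References

* [BB] J. Backhoff, E. K. Bellotto, *Multidimensional specific relative entropy between continuous martingales*, arXiv:2411.11408.
* [BBHK] J. Backhoff-Veraguas, M. Beiglböck, M. Huesmann, S. Källblad, *Martingale Benamou–Brenier: a probabilistic perspective*, Ann. Probab. 48 (2020).
* [BCHLV] J.-D. Benamou, G. Chazareix, M. Hoffmann, G. Loeper, F.-X. Vialard, *Entropic semi-martingale optimal transport*, arXiv:2408.09361.
* [BDRZ] F. Buet-Golfouse, A. Després, Z. Ren, X. Zhang, *Generalized specific entropy on Wiener space with application to martingale optimal transport*, arXiv:2605.22445.
* [BU] J. Backhoff-Veraguas, C. Unterberger, *On the specific relative entropy between martingale diffusions on the line*, Electron. Commun. Probab. 28 (2023).
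* [Bu] D. L. Burkholder, *Martingale transforms*, Ann. Math. Statist. 37 (1966).
* [CD] A. Cohen, Y. Dolinsky, *A scaling limit for utility indifference prices in the discretised Bachelier model*, Finance Stoch. 26 (2022), 335–358.
* [DZ1] Y. Dolinsky, X. Zhang, *Scaling limits for exponential hedging in the Brownian framework*, SIAM J. Control Optim. 64 (2026), 748–762.
* [DZ2] Y. Dolinsky, X. Zhang, *Scaling limits for exponential hedging in trinomial models*, arXiv:2603.28948.
* [Fö] H. Föllmer, *Optimal couplings on Wiener space and an extension of Talagrand's transport inequality*, in Stochastic Analysis, Filtering, and Stochastic Optimization, Springer, 2022.
* [Fr] A. Friedman, *Partial Differential Equations of Parabolic Type*, Prentice-Hall, 1964.
* [Ga] N. Gantert, *Einige grosse Abweichungen der Brownschen Bewegung*, dissertation, Bonn, 1991.
* [JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
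* [Kr] N. V. Krylov, *On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients*, Probab. Theory Related Fields 117 (2000).
* [Pr] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.
* [RW] R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.
* [Vi] C. Villani, *Topics in Optimal Transportation*, AMS, 2003.
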